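\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\PGL}{{\mathrm{PGL}}}

\begin{document}

\title[Surface groups over function fields]
{Ping-pong and surface groups over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:Intro}

This note gives a short proof of a linearity theorem of Fisher, Larsen,
Spatzier, and Stover. Write $\Sigma_g$ for the fundamental group of the
closed orientable surface of genus $g$. Their search for discrete actions
of $\Sigma_g$ on products of locally finite trees led them to the following
problem \cite[Question 2]{FLSS}.

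\begin{question}\label{qtn:Global}
For $g\ge 2$, is $\Sigma_g$ a subgroup of $\PGL_2$ over some global field
of positive characteristic?
\end{question}

Global fields of characteristic $p$ have transcendence degree one, and the
main theorem of \cite{FLSS} deals with transcendence degree two. It says
that for $p\ge5$ and $g\ge 2$, the group $\Sigma_g$ embeds in $\PGL_2$ over
a finite extension of $\FF_p(x,y)$, and that it is linear over each field
of characteristic $p$ and transcendence degree at least two
\cite[Theorems 4 and 5]{FLSS}. We prove both assertions in the stronger
form due to Button \cite{Bu}, which has no restriction on $p$ and needs no
field extension.

\begin{thm}\label{thm:Main}
Let $p$ be any prime and let $g\ge 2$. Then $\Sigma_g$ embeds in
$\SL_2(\FF_p(x,y))$ and in $\PGL_2(\FF_p(x,y))$. In particular, $\GL_2(K)$
contains a copy of $\Sigma_g$ whenever $K$ is a field of characteristic $p$
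and transcendence degree at least two.
\end{thm}

As in \cite{FLSS}, we work with the Fuchsian group of signature
$(3,2,2,3)$, which contains every $\Sigma_g$ with $g\ge2$. We present it as
\[
\Delta=\langle a,b,t\mid a^2,\ b^2,\ (at)^3,\ (bt)^3\rangle .
\]
Theorem~\ref{thm:Main} is then a consequence of:

\begin{thm}\label{thm:Explicit}
Let $k$ be any field, let $L=k(x,y)$, and put
\[
A=\frac1{x+x^{-1}}\begin{pmatrix}1&x^2+1+x^{-2}\\ 1&-1\end{pmatrix},\quad
T=\begin{pmatrix}-x&0\\0&x^{-1}\end{pmatrix},\quad
U=\begin{pmatrix}y&0\\0&1\end{pmatrix}.
\]
The assignment $a\mapsto A$, $b\mapsto UAU^{-1}$, $t\mapsto T$ defines a
homomorphism $\rho\colon\Delta\to\GL_2(L)$, and $\rho(\delta)$ is not a
scalar matrix for any $\delta\ne1$.
\end{thm}

The proof is a single game of ping-pong on $\PP^1(L)$, played with the
rational functions of degree $0$, $1$, or $2$. The matrix $A$ sends
functions of any other degree into this set. The diagonal matrices that
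occur between consecutive $A$'s in a shortest word change degrees by at
least $3$, and so move the set off itself.

The earlier proofs have two stages: a free or virtually free group is
embedded first, and a second argument then passes to the surface group. In
\cite{FLSS}, the first stage is Hausdorff's embedding of the modular group.
The second combines a Dehn twist argument going back to Baumslag with the
computation of a two-dimensional component of a character variety and
passage to its generic point. Button \cite[\S5]{Bu} constructs a suitable
free group using Conder's results on two-generator groups acting on trees,
and then applies Shalen's theorem on representations of amalgamated
products \cite{Sh}; he uses different matrices when $p=2$. The recent
constructions of linear doubles in \cite{DT,Ts} also start from a faithful
representation of the factor. The argument here has one stage and is the
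same in every characteristic. It needs no free subgroup, tree, character
variety, or theorem on amalgams, and the only outside input is elementary
covering space theory, used to locate $\Sigma_g$ in $\Delta$.

Several of the ingredients are borrowed. The choice of $\Delta$, viewed as
a double of the modular group, comes from \cite{FLSS}. Conjugating one half
of a double by a diagonal matrix with a new transcendental entry is the
device used by Shalen and Button. Projectively, $A$ and $T$ give a familiar
one-parameter representation of the modular group, written in a basis that
diagonalizes $T$. It appears as Hausdorff's representation in
\cite[\S3]{FLSS}, and as the Burau representation or $q$-deformed modular
group in \cite{MOV}. Our way of shortening words and then estimating them
is modeled on Cohn's standard form for products of elementary matrices
\cite{Co}. The new point is that, in this basis, one degree estimate
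handles all of $\Delta$ at once.

The two facts about $\Delta$ that we need are in \S\ref{sec:Sg}, and
Theorems~\ref{thm:Explicit} and~\ref{thm:Main} are proved in
\S\ref{sec:Proof}.

\section{Surface groups}\label{sec:Sg}

Define a surjection $\theta\colon\Delta\to\ZZ/6\ZZ$ by
$\theta(a)=\theta(b)=3$ and $\theta(t)=1$. The first lemma is a standard
Riemann--Hurwitz count, which we include for completeness.

\begin{lem}\label{lem:Surface}
The kernel of $\theta$ is isomorphic to $\Sigma_2$, and so contains
$\Sigma_g$ for every $g\ge2$.
\end{lem}

\begin{proof}
In the generators $(c_1,c_2,c_3,c_4)=((at)^{-1},a,b,bt)$ we have
\[
\Delta=\langle c_1,c_2,c_3,c_4\mid
c_1^3,\ c_2^2,\ c_3^2,\ c_4^3,\ c_1c_2c_3c_4\rangle .
\]
Thus $\Delta$ is the quotient of the fundamental group of a four-punctured
sphere by the powers $c_1^3,c_2^2,c_3^2,c_4^3$ of the loops around the
punctures. The elements $\theta(c_i)$ have orders $3,2,2,3$, so $\theta$
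defines a connected six-sheeted cover with $2+3+3+2=10$ punctures. Filling
these in kills precisely the normal closure of the four powers. The result
is a closed orientable surface with fundamental group $\ker\theta$ and
Euler characteristic $6\cdot(-2)+10=-2$, hence of genus two. Its connected
cyclic covers of degree $g-1$ have genus $g$.
\end{proof}

\begin{lem}\label{lem:Words}
Each $\delta\in\Delta$ can be written as
\begin{equation}\label{eq:Word}
\delta=t^{n_0}s_1t^{n_1}\cdots s_mt^{n_m},\qquad
m\ge0,\quad s_i\in\{a,b\},\quad n_i\in\ZZ,
\end{equation}
with $|n_i|\ge2$ whenever $0<i<m$ and $s_i=s_{i+1}$.
\end{lem}

\begin{proof}
Choose an expression \eqref{eq:Word} with $m$ minimal. For $s\in\{a,b\}$,
the relations give $ss=1$, $sts=t^{-1}st^{-1}$, and $st^{-1}s=tst$. A
subword $st^ns$ with $|n|\le1$ would therefore allow us to decrease $m$.
\end{proof}

\section{The proofs of Theorems \ref{thm:Explicit} and \ref{thm:Main}}
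\label{sec:Proof}

\begin{proof}[Proof of Theorem \ref{thm:Explicit}]
The matrix $A$ has trace $0$ and determinant $-1$, while $AT$ has trace
$-1$ and determinant $1$. By Cayley--Hamilton, $A^2=(AT)^3=I$. Since $U$
commutes with $T$, the same relations hold with $UAU^{-1}$ in place of $A$.
Hence $\rho$ is well defined. On $\PP^1(L)=L\cup\{\infty\}$ the three
matrices act by
\[
A(z)=\frac{z+x^2+1+x^{-2}}{z-1},\qquad T(z)=-x^2z,\qquad U(z)=yz .
\]

Let $\delta\neq1$, and write it as in Lemma~\ref{lem:Words}. If $m=0$, then
$\rho(\delta)=T^{n_0}$ with $n_0\ne0$, which is not scalar. Suppose that
$m\ge1$. Collecting the diagonal factors gives
\[
\rho(\delta)=D_0\,AD_1\,AD_2\cdots AD_m,\qquad D_i=T^{n_i}U^{e_i},
\]
where, for $0<i<m$, we have $e_i=0$ if $s_i=s_{i+1}$ and $e_i=\pm1$
otherwise.

Put $N=3+2\max_i|n_i|$. Let $\deg\colon L^\times\to\ZZ$ be the weighted
degree with $\deg x=1$ and $\deg y=N$, extended from polynomials to their
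quotients by $\deg(f/h)=\deg f-\deg h$. Degrees add under multiplication,
and a sum of two elements of different degrees is nonzero and has the
larger of the two degrees. Set
\[
\Omega=\{z\in L^\times : 0\le\deg z\le2\},\qquad
\Omega'=L^\times\smallsetminus\Omega .
\]

First, $A(\Omega')\subset\Omega$. Indeed, the formula for $A(z)$ shows that
$\deg A(z)=2$ if $\deg z<0$, and that $\deg A(z)=0$ if $\deg z>2$.

Second, $D_i(\Omega)\subset\Omega'$ for $0<i<m$. Indeed, $D_i$ adds
$2n_i+Ne_i$ to degrees. This integer has absolute value at least $3$: by
Lemma~\ref{lem:Words} if $e_i=0$, and by the choice of $N$ if $e_i=\pm1$.

Thus $AD_i$ maps $\Omega$ into itself for $0<i<m$. Since
$AD_m(\infty)=A(\infty)=1\in\Omega$, we conclude that
\[
\rho(\delta)(\infty)\in D_0(\Omega)\subset L^\times .
\]
So $\rho(\delta)$ moves $\infty$, and it is not scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
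Take $k=\FF_p$. By Theorem~\ref{thm:Explicit}, $\rho$ embeds $\Delta$ in
$\GL_2(\FF_p(x,y))$ and induces an embedding in $\PGL_2(\FF_p(x,y))$.
Checking on generators gives $\det\rho(\delta)=(-1)^{\theta(\delta)}$, so
$\rho(\ker\theta)$ lies in $\SL_2(\FF_p(x,y))$. By Lemma~\ref{lem:Surface},
$\ker\theta$ contains $\Sigma_g$. Finally, a field of characteristic $p$
and transcendence degree at least two contains a copy of $\FF_p(x,y)$.
\end{proof}

\medskip
\noindent
\textbf{Remark.} The weight $N$ depends on $\delta$, and this is where the
second variable is used. Setting $y=(-x^2)^n$ makes $U$ a scalar multiple
of $T^n$, so that $b$ and $t^nat^{-n}$ acquire the same image. These
specializations correspond to the twisted maps onto the modular group in
\cite[\S3]{FLSS}. None of them is faithful, and our argument does not
answer Question~\ref{qtn:Global}.

\end{document}
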